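\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\title{The third order Benjamin-Ono equation on the torus: the well-posedness threshold without Birkhoff coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Gassot's theorem on the third equation of the Benjamin-Ono hierarchy on the torus. It states that the flow of the Hamiltonian $\ps{L_u^4\un}{\un}$ extends continuously from finite gap potentials to $H^s_{r,0}(\T)$ for $s\geq0$, but not to $H^{-s}_{r,0}(\T)$ for $0<s<\frac12$. We give a short self-contained proof, in which the solution is read off the matrix of the initial Lax operator in an explicit orthonormal basis. We also correct the statement. This flow contains a transport term $\frac12\|u\|^2\partial_xu$, which is missing from the equation as originally printed. Without that term, the flow extends continuously to $H^s_{r,0}(\T)$ for every $s>-\frac12$.
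\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns real solutions with zero mean, on $\T=\R/2\pi\Z$, of the equations
\begin{equation}\label{eq:bo}
\partial_tu=\partial_x\Big(F(u)+\frac{\kappa}{2}\|u\|^2u\Big),
\end{equation}
where $\kappa$ is a real parameter and
\[
F(u)=-\partial_{xx}u-\frac32uH\partial_xu-\frac32H(u\partial_xu)+u^3 .
\]
Here $H$ is the Hilbert transform, with symbol $-i\sgn(n)$, and $\|\cdot\|$ is the norm of the inner product $\ps fg=\frac1{2\pi}\int_0^{2\pi}f\overline g\,dx$. We set $z=e^{ix}$ and $D=-i\partial_x$, so that $H\partial_x=|D|$.

\subsection{The Lax operator and the fourth Hamiltonian}

Let $H^s_{r,0}$ be the space of real elements of $H^s(\T)$ with zero mean. Let $H^s_+$ be the space of elements of $H^s(\T)$ with no negative frequencies, and let $\Pi$ be the orthogonal projector onto $L^2_+$. For $u\in L^2_{r,0}$, the Lax operator of the Benjamin-Ono equation \cite{BK,Na,GK} is
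\[
L_u=D-T_u,\qquad T_uf=\Pi(uf),\qquad f\in H^1_+ .
\]
The hierarchy consists of the equations $\partial_tu=\partial_x\nabla\Ham_k(u)$, where $\Ham_k(u)=\ps{L_u^k\un}{\un}$. One has $\Ham_2(u)=\frac12\|u\|^2$, and we check in Appendix~\ref{app:ham} that
\begin{equation}\label{eq:H4}
\Ham_4=E+\frac12\Ham_2^2,\qquad
E(u)=\frac1{2\pi}\int_0^{2\pi}\Big(\frac12(\partial_xu)^2-\frac34u^2|D|u+\frac14u^4\Big)dx .
\end{equation}
Since $\nabla E=F$, the equation generated by $\Ham_4$ is \eqref{eq:bo} with $\kappa=1$.

A potential $u$ is \emph{finite gap} if the eigenvalues $\lambda_0\leq\lambda_1\leq\cdots$ of $L_u$ satisfy $\lambda_n=\lambda_{n-1}+1$ for all large $n$. Such potentials are smooth \cite[Theorem 3]{GK}, a fact that serves only to give a meaning to the statements below. For a finite gap potential $u_0$, the flow map $\Sol_\kappa^t(u_0)$ is the value at time $t$ of the smooth solution of \eqref{eq:bo} starting from $u_0$. We will prove along the way that this solution is global and unique.

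\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\kappa\in\R$.
\begin{enumerate}
\item[(i)] For every $s\geq0$, the map $(t,u_0)\mapsto\Sol^t_\kappa(u_0)$, defined for finite gap potentials, has a unique continuous extension $\R\times H^s_{r,0}\to H^s_{r,0}$.
\item[(ii)] If $\kappa\neq0$ and $t\neq0$, then $\Sol^t_\kappa$ has no continuous extension to $H^{-s}_{r,0}$ for any $s>0$.
\end{enumerate}
\end{thm}

The flow map studied by Gassot is defined in \cite[Section 2]{Ga} through the frequencies of $\Ham_4$, so it is $\Sol_1^t$. The case $\kappa=1$ of Theorem~\ref{thm:main} therefore contains the main theorem of that paper, \cite[Theorem 1.1]{Ga}. The condition $t\ne0$ is implicit there, since $\Sol_\kappa^0$ is the identity.

However, the equation printed in \cite{Ga} is \eqref{eq:bo} with $\kappa=0$. For that equation part (i) holds, but the ill-posedness assertion is false.

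\begin{thm}\label{thm:zero}
For $0<s<\frac12$, the map $(t,u_0)\mapsto\Sol^t_0(u_0)$ has a continuous extension $\R\times H^{-s}_{r,0}\to H^{-s}_{r,0}$.
\end{thm}

\begin{rk}
In \cite[Proposition A.2]{Ga}, the term $\frac12\Ham_2^2$ of \eqref{eq:H4} appears with the opposite sign, and its gradient is then left out of the equation. The sign can be tested on $u=2a\cos x$. In this case $L_u^2\un=a^2-az+a^2z^2$, so $\Ham_4=a^2+2a^4$, whereas $E=a^2+\frac32a^4$ and $\Ham_2=a^2$.
\end{rk}

Let us compare with earlier work. Tanaka \cite{Tan} obtained global well-posedness for $\kappa=0$ in $H^s(\T)$, $s\geq3$, by energy methods. Below this range, the only proof known to us is that of \cite{Ga}. It relies on the Birkhoff map of G\'erard and Kappeler \cite{GK}, on the theorem of G\'erard, Kappeler and Topalov \cite{GKT} that this map is a homeomorphism on the Sobolev scale, and on a computation of the frequencies. We need none of these results. Our tools are the Kato-Rellich theorem, the functional calculus and interpolation between Sobolev spaces.

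Our starting point, formula \eqref{eq:def} below, is the third order analogue of G\'erard's explicit formula for the Benjamin-Ono equation \cite{Ge}. On the line, that formula was extended to the hierarchy by Killip, Laurens and Vi\c{s}an \cite{KLV} and by G\'erard and He \cite{GH}. Badreddine \cite{Ba} used such a formula to prove $L^2$ well-posedness for the Calogero-Sutherland derivative NLS equation. The closest work is that of G\'erard and Lenzmann \cite{GL}. They view explicit formulae as linear operators on the Hardy space that intertwine Lax operators, and they characterize the unitarity of these operators by a decay property, which we verify in \eqref{eq:decay}.

In these works the formula is derived from the Lax pair for smooth solutions. Here we take it as a definition for $L^2$ data. One commutation identity then shows that it conjugates Lax operators unitarily. This yields all the Sobolev bounds and the group law, so the equation only has to be checked at $t=0$. The second operator of the Lax pair and the local Cauchy theory are not needed. For part (ii), the idea of sending some mass to high frequencies is taken from the proof in \cite{Ga} that weak continuity fails.

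\paragraph{Plan of the paper} In Section~\ref{sec:flow} we construct a continuous flow on $H^s_{r,0}$, $s\geq0$, and show that it solves \eqref{eq:bo} with $\kappa=0$. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:threshold}. The appendices contain the proofs of \eqref{eq:H4} and of Theorem~\ref{thm:zero}, neither of which is used in the proof of Theorem~\ref{thm:main}.

\section{An explicit flow}\label{sec:flow}

For $u\in L^2_{r,0}$ and $f\in H^1_+$, we have
\[
\|T_uf\|\leq\|u\|\,\|f\|_{L^\infty}\leq\tfrac12\|Df\|+C(\|u\|)\|f\| .
\]
By the Kato-Rellich theorem \cite[Theorem X.12]{RS}, $L_u$ is self-adjoint on $H^1_+$ and bounded below, and the polynomials in $z$ form a core. Its graph norm is equivalent to the $H^1$ norm. The constants in these bounds are uniform on bounded subsets of $L^2_{r,0}$.

Let $Sf=zf$ be the shift on $L^2_+$. For $t\in\R$, set
\[
A_u=3L_u^2+3L_u+1,\qquad \Sigma=Se^{-itA_u},\qquad e_k=\Sigma^k\un\quad(k\geq0).
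\]
We define an operator $U$ and a real function $v=\Psi^t(u)$ by
\begin{equation}\label{eq:def}
Uf=\sum_{k\geq0}\ps f{e_k}z^k,\qquad \Pi v=U\Pi u .
\end{equation}
When the dependence on the parameters matters, we write $\Sigma(t,u)$, $e_k(t,u)$ and $U(t,u)$.

\subsection{Conjugation of the Lax operator}

\begin{prop}\label{prop:conj}
Let $u\in L^2_{r,0}$ and $t\in\R$. Then $U$ is unitary on $L^2_+$, $v\in L^2_{r,0}$, $\|v\|=\|u\|$, and
\[
UL_uU^*=L_v .
\]
Moreover, $\Psi^0=\mathrm{Id}$ and $\Psi^{t+\tau}=\Psi^\tau\circ\Psi^t$.
\end{prop}

\begin{proof}
The operator $\Sigma$ is an isometry and $\Sigma^*\un=0$, so the family $(e_k)$ is orthonormal. Since $\|\Sigma^*g\|^2=\|g\|^2-|\ps g\un|^2$, we have
\begin{equation}\label{eq:bessel}
\|f\|^2=\sum_{j<k}|\ps f{e_j}|^2+\|\Sigma^{*k}f\|^2 .
\end{equation}
Comparing Fourier coefficients gives the identity $S^*L_uf=(L_u+1)S^*f-\ps f\un S^*\Pi u$ for $f\in H^1_+$, as in \cite{Ge}. The operator $e^{itA_u}$ commutes with $L_u$. Hence $\Sigma$ and $\Sigma^*$ preserve $H^1_+$, and
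\begin{equation}\label{eq:comm}
\Sigma^*L_uf=(L_u+1)\Sigma^*f-\ps f\un\Sigma^*\Pi u .
\end{equation}
By induction on $k$,
\[
(L_u+k)\Sigma^{*k}f=\Sigma^{*k}L_uf+\sum_{j<k}\ps f{e_j}\Sigma^{*(k-j)}\Pi u .
\]
If $L_u\geq-K$ and $k>K$, the Cauchy-Schwarz inequality and \eqref{eq:bessel} give
\begin{equation}\label{eq:decay}
\|\Sigma^{*k}f\|\leq\frac{\|L_uf\|+\sqrt k\,\|f\|\,\|u\|}{k-K}\xrightarrow[k\to\infty]{}0 .
\end{equation}
By \eqref{eq:bessel}, the closed span of $(e_k)$ contains the dense subspace $H^1_+$. Thus $(e_k)$ is an orthonormal basis and $U$ is unitary. As $\widehat v(0)=\ps{\Pi u}\un=0$, we get $v\in L^2_{r,0}$ and $\|v\|=\|u\|$.

Next, let $\ell_{jk}=\ps{L_ue_k}{e_j}$. Identity \eqref{eq:comm} with $f=e_{k+1}$ gives $\ell_{j+1,k+1}=\ell_{jk}+\delta_{jk}$, and $L_u\un=-\Pi u$ gives $\ell_{j0}=-\widehat v(j)$. The matrix $(\ell_{jk})$ is Hermitian, so
\[
\ell_{jk}=j\delta_{jk}-\widehat v(j-k)=\ps{L_vz^k}{z^j}.
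\]
The self-adjoint operators $UL_uU^*$ and $L_v$ agree on a core for $L_v$, hence they are equal.

Finally, $\Psi^0=\mathrm{Id}$ because $e_k(0,u)=z^k$. Since $Ue_k=z^k$, we have $U\Sigma U^*=S$, and therefore
\[
U\Sigma(t+\tau,u)U^*=U\Sigma e^{-i\tau A_u}U^*=Se^{-i\tau A_v}=\Sigma(\tau,v).
\]
As $U\un=\un$, this gives $Ue_k(t+\tau,u)=e_k(\tau,v)$. Hence $\ps{\Pi u}{e_k(t+\tau,u)}=\ps{\Pi v}{e_k(\tau,v)}$, which is the group law.
\end{proof}

\subsection{Continuity in \texorpdfstring{$H^s_{r,0}$, $s\geq0$}{Hs}}

\begin{prop}\label{prop:cont}
For every $s\geq0$, the map $(t,u)\mapsto\Psi^t(u)$ is continuous from $\R\times H^s_{r,0}$ to $H^s_{r,0}$.
\end{prop}

The proof combines a convergence result in $L^2$ with a bound in higher norms. We state the former for weakly convergent data, because it will also give ill-posedness.

\begin{lem}\label{lem:weak}
Let $t_n\to t$, and let $u_n\rightharpoonup u$ weakly in $L^2_{r,0}$. Then $U(t_n,u_n)\to U(t,u)$ strongly on $L^2_+$, and $\Psi^{t_n}(u_n)\rightharpoonup\Psi^t(u)$ weakly in $L^2$.
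\end{lem}

\begin{proof}
Fix $K$ such that $L_w+K\geq1$ for all $w$ in a ball of $L^2_{r,0}$ containing the sequence and its limit. The operators $R_w=(L_w+K)^{-1}$ are uniformly bounded from $L^2_+$ to $H^1_+$. Since $H^1$ is an algebra, the resolvent identity gives
\[
|\ps{(R_{u_n}-R_u)f}g|=|\ps{(u_n-u)R_uf}{R_{u_n}g}|\leq C\|u_n-u\|_{H^{-1}}\|f\|\,\|g\| .
\]
The embedding $L^2\subset H^{-1}$ is compact, so $R_{u_n}\to R_u$ in norm.

Now $e^{-itA_w}R_w=\phi_t(R_w)$, where $\phi_t(r)$ has modulus $r$ and is continuous in $(t,r)\in\R\times[0,1]$. Hence $e^{-it_nA_{u_n}}R_{u_n}$ converges in norm, and $e^{-it_nA_{u_n}}R_u$ has the same limit $e^{-itA_u}R_u$. The range of $R_u$ is dense, so $e^{-it_nA_{u_n}}\to e^{-itA_u}$ strongly.

It follows that $e_k(t_n,u_n)\to e_k(t,u)$ in $L^2$ for each $k$. This means that the unitary operators $U(t_n,u_n)^*$ converge strongly to the unitary operator $U(t,u)^*$, and then so do their inverses. Moreover, $\ps{\Pi u_n}{e_k(t_n,u_n)}\to\ps{\Pi u}{e_k(t,u)}$, and $\Psi^{t_n}(u_n)$ is bounded in $L^2$. This proves the last claim.
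\end{proof}

\begin{lem}\label{lem:bound}
Let $m\geq0$ be an integer and $u\in H^m_{r,0}$. Then $U(t,u)$ is bounded on $H^{m+1}_+$, by a constant that depends only on $m$ and on an upper bound for $\|u\|_{H^m}$.
\end{lem}

\begin{proof}
For $m=0$, it suffices to note that $U$ carries the graph norm of $L_u$ to that of $L_v$, and that $\|v\|=\|u\|$. Let $m\geq1$, and assume by induction that $U$ is bounded on $H^m_+$. Then $\Pi v=U\Pi u$ is bounded in $H^m$. For $f\in H^{m+1}_+$, Proposition~\ref{prop:conj} gives
\[
DUf=UL_uf+T_vUf .
\]
Since $H^m$ is an algebra, the $H^m$ norm of the right-hand side is at most $C\|f\|_{H^{m+1}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Let $t_n\to t$ and $u_n\to u$ in $H^s_{r,0}$. Set $U_n=U(t_n,u_n)$ and $m=\lfloor s\rfloor$. The operators $U_n$ and $U$ are uniformly bounded on $L^2_+$ and on $H^{m+1}_+$, hence on $H^s_+$ by interpolation. If $f\in H^{m+1}_+$, then $U_nf-Uf$ tends to $0$ in $L^2$ and is bounded in $H^{m+1}$. As $s<m+1$, it tends to $0$ in $H^s$. By density, the same holds for all $f\in H^s_+$. Therefore
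\[
U_n\Pi u_n-U\Pi u=U_n\Pi(u_n-u)+(U_n-U)\Pi u\longrightarrow0\quad\text{in }H^s.\qedhere
\]
\end{proof}

\subsection{Equation for the flow}

\begin{prop}\label{prop:eq}
If $u\in L^2_{r,0}$ is smooth, then $v(t)=\Psi^t(u)$ is a smooth solution of $\partial_tv=\partial_xF(v)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cont}, $v$ is continuous in time with values in every $H^s$. In view of the group law, it is enough to show that for $k\geq1$, the derivative of $\widehat v(t,k)$ at $t=0$ is $ik\widehat{F(u)}(k)$.

We have $\widehat v(t,k)=\ps{(WS^*)^k\Pi u}\un$ with $W=e^{itA_u}$, and
\[
(WS^*)^k-S^{*k}=\sum_{j=0}^{k-1}(WS^*)^j(W-1)S^{*(k-j)} .
\]
Write $u_n=\widehat u(n)$. The functions $S^{*(k-j)}\Pi u=\sum_{m\geq0}u_{m+k-j}z^m$ are smooth, so they lie in the domain of $A_u$. Dividing by $t$ and letting $t\to0$, we obtain
\[
\partial_t\widehat v(0,k)=i\sum_{j=0}^{k-1}\sum_{m\geq0}\ps{A_uz^m}{z^j}\,u_{m+k-j},
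\]
where
\[
\ps{A_uz^m}{z^j}=(3j^2+3j+1)\delta_{jm}-3(j+m+1)u_{j-m}+3\sum_{l\geq0}u_{j-l}u_{l-m}.
\]
All the series converge absolutely. We compute the double sum degree by degree, with the notation $a_+=\max(a,0)$.

$\bullet$ The linear part is $\sum_{j<k}(3j^2+3j+1)u_k=k^3u_k=k\,\widehat{D^2u}(k)$.

$\bullet$ In the quadratic part, put $a=j-m$ and $b=k-a$. Only $b\geq1$ occurs, and for such $b$,
\[
\sum_{j=a_+}^{k-1}(2j+1-a)=k^2-a_+^2-a(k-a_+)=kb .
\]
Using $b_+=\frac12(|b|+b)$ and symmetrizing in $a,b$, we find that the quadratic part is
\[
-3k\sum_{a+b=k}b_+u_au_b=k\Big(-\frac32\widehat{u|D|u}(k)-\frac34\widehat{|D|u^2}(k)\Big).
\]

$\bullet$ In the cubic part, put $a=j-l$, $b=l-m$ and $c=k-a-b$. Counting the admissible indices $j$, we get
\[
3\sum_{a+b+c=k}N(a,b,c)\,u_au_bu_c,\qquad N(a,b,c)=\big(k-\max(0,a,a+b)\big)_+ .
\]
We now use the argument of the cycle lemma \cite{DM}. Let $\sigma_0=0$, $\sigma_1=a$, $\sigma_2=a+b$ and $\sigma_{n+3}=\sigma_n+k$, and set $\mu_n=\max(\sigma_n,\sigma_{n+1},\sigma_{n+2})$. Since $\sigma_{n+3}>\sigma_n$, we have $\mu_{n+1}-\mu_n=(\sigma_{n+3}-\mu_n)_+$. For $n=0,1,2$, these numbers are $N(a,b,c)$, $N(b,c,a)$ and $N(c,a,b)$. Their sum is $\mu_3-\mu_0=k$, so the cubic part is $k\,\widehat{u^3}(k)$.

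As $H(u\partial_xu)=\frac12|D|u^2$, the three parts add up to $k\widehat{F(u)}(k)$.
\end{proof}

\section{Well-posedness threshold}\label{sec:threshold}

It remains to relate $\Psi^t$ to $\Sol^t_\kappa$. We first show that there are enough finite gap potentials. The potentials used in the proof are those of \cite[Theorem 3]{GK}.

\begin{lem}\label{lem:dense}
Finite gap potentials are dense in $H^s_{r,0}$ for every $s$.
\end{lem}

\begin{proof}
Let $Q$ be a polynomial in $z$ of degree $N$ with no zero in the closed unit disc, and let $u_Q=-2\Re(DQ/Q)$. The function $\theta=z^N\overline Q/Q$ is a Blaschke product of degree $N$, and $D\theta=(N+u_Q)\theta$. Hence $L_{u_Q}(z^k\theta)=(N+k)z^k\theta$ for $k\geq0$. These eigenfunctions span $\theta L^2_+$, which has codimension $N$ in $L^2_+$. Thus $u_Q$ is finite gap.

Let $u$ be a real trigonometric polynomial with zero mean. The entire function $g=\exp(-\sum_{n\geq1}\widehat u(n)z^n/n)$ has no zero, and $u=-2\Re(Dg/g)$. If $Q$ runs through the Taylor polynomials of $g$ of large degree, then $u_Q\to u$ in $C^\infty(\T)$.
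\end{proof}

\subsection{Well-posedness in \texorpdfstring{$H^s_{r,0}$, $s\geq0$}{Hs}}

\begin{prop}\label{prop:unique}
For every smooth $u_0\in L^2_{r,0}$, equation \eqref{eq:bo} has exactly one smooth solution with initial datum $u_0$. It is global and given by
\begin{equation}\label{eq:sol}
u(t,x)=\Psi^t(u_0)\big(x+\kappa t\Ham_2(u_0)\big).
\end{equation}
\end{prop}

\begin{proof}
Since $\Psi^t$ preserves the $L^2$ norm, Proposition~\ref{prop:eq} shows that \eqref{eq:sol} is a solution. Conversely, if $u$ is a smooth solution, then $u(t,x-\kappa\int_0^t\Ham_2(u(\tau))d\tau)$ solves \eqref{eq:bo} with $\kappa=0$ and has the same $L^2$ norm. It therefore suffices to prove uniqueness for $\kappa=0$.

Let $w=u-\tilde u$ be the difference of two smooth solutions with the same datum. Then $w$ has zero mean and $\partial_tw=\partial_xMw$, where $M$ is the symmetric operator
\[
Mw=D^2w-\tfrac32\big(p|D|w+|D|(pw)\big)+qw,
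\]
with $p=\frac12(u+\tilde u)$ and $q=u^2+u\tilde u+\tilde u^2-\frac32|D|p$. Since $\partial_x|D|^{-1}=-H$,
\[
\frac d{dt}\big\||D|^{-1/2}w\big\|^2=2\ps{Mw}{Hw}=\ps{[M,H]w}w .
\]
For a smooth function $f$, the commutator $[f,H]$ has Fourier matrix $i(\sgn j-\sgn k)\widehat f(j-k)$. This vanishes unless $|j-k|=|j|+|k|$, so it decays faster than any power of $|j|+|k|$. Hence $[M,H]$ is bounded from $H^{-1/2}$ to $H^{1/2}$, locally uniformly in time. Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For finite gap data, $\Sol_\kappa^t(u_0)$ is given by \eqref{eq:sol}. The right-hand side of \eqref{eq:sol} is continuous on $\R\times H^s_{r,0}$, by Proposition~\ref{prop:cont} and the continuity of $\Ham_2$ and of translations. The extension is unique by Lemma~\ref{lem:dense}.
\end{proof}

We keep the notation $\Sol_\kappa^t$ for the extension to $L^2_{r,0}$.

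\subsection{Ill-posedness in \texorpdfstring{$H^{-s}_{r,0}$, $s>0$}{H-s}}

Part (ii) of Theorem~\ref{thm:main} follows from a more precise statement, which rules out even local extensions with values in distributions.

\begin{prop}\label{prop:ill}
Let $\kappa t\neq0$ and $u\in L^2_{r,0}\setminus\{0\}$. There are two sequences of finite gap potentials, both converging to $u$ weakly in $L^2$ and strongly in every $H^{-s}$, $s>0$, whose images under $\Sol^t_\kappa$ have different limits in the sense of distributions.
\end{prop}

\begin{proof}
Let $\alpha\geq0$. By Lemma~\ref{lem:dense}, we can choose finite gap potentials $u_n$ with
\[
\|u_n-u-2\sqrt\alpha\cos(nx)\|\leq1/n .
\]
Then $u_n\to u$ weakly in $L^2$, hence strongly in $H^{-s}$, and $\Ham_2(u_n)\to\Ham_2(u)+\alpha$. Lemma~\ref{lem:weak} and \eqref{eq:sol} give
\[
\Sol_\kappa^t(u_n)\rightharpoonup\Sol^t_\kappa(u)(\cdot+\kappa t\alpha).
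\]
The function $\Sol^t_\kappa(u)$ is real, has zero mean and has norm $\|u\|>0$. It therefore has a nonzero Fourier coefficient of some index $k\geq1$. The choices $\alpha=0$ and $\alpha=\pi/(k|\kappa t|)$ give limits whose coefficients of index $k$ are opposite and nonzero.
\end{proof}

\begin{rk}
We also recover \cite[Theorem 1.3]{Ga}. By Proposition~\ref{prop:ill}, $\Sol^t_\kappa$ is not weakly sequentially continuous on $L^2_{r,0}$ when $\kappa t\ne0$. It is weakly sequentially continuous on $H^s_{r,0}$ for $s>0$, since it is continuous on $L^2_{r,0}$ and, by Lemma~\ref{lem:bound} and interpolation, bounded on bounded subsets of $H^s_{r,0}$.
\end{rk}

\appendix
\section{Appendices}

\subsection{The fourth Hamiltonian}\label{app:ham}

We prove \eqref{eq:H4} for smooth $u$, following the expansion in \cite[Proposition A.2]{Ga}. Let $h=\Pi u$, so that $u=h+\overline h$ and
\[
\Ham_4(u)=\|L_uh\|^2=\|Dh\|^2-2\Re\ps{Dh}{uh}+\|\Pi(uh)\|^2 .
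\]
The first term equals $\frac12\|\partial_xu\|^2$.

For the second term, set $J=\ps{Dh}{h^2}$. Then $\ps{Dh}{|h|^2}=\frac12\ps{D(h^2)}h=\frac12\overline J$. Hence $2\Re\ps{Dh}{uh}=3\Re J$, while $\ps{|D|u}{u^2}=2\Re\ps{Dh}{h^2+2|h|^2}=4\Re J$. The second term thus equals $-\frac34\ps{|D|u}{u^2}$.

For the third term, we use $\|\Pi f\|^2=\frac12\|f\|^2+\frac12\ps f\un^2$, which holds for real $f$. With $f=|h|^2$, it gives
\[
\|h^2+\Pi|h|^2\|^2=\tfrac32\|h^2\|^2+2\Re\ps{h^3}h+\tfrac12\|h\|^4=\tfrac14\ps{u^4}\un+\tfrac12\Ham_2(u)^2 .
\]
Adding the three terms yields \eqref{eq:H4}.

\subsection{The case \texorpdfstring{$\kappa=0$ below $L^2$}{kappa=0 below L2}}

We prove Theorem~\ref{thm:zero}, that is, we extend $\Sol_0^t=\Psi^t$ to $H^{-s}_{r,0}$ for $0<s<\frac12$. The a priori bound uses norms with a large parameter and a continuity argument, as in \cite{Tal,KLV}.

For $K\geq2$, let $\|f\|_{\sigma,K}=\|(|D|+K)^\sigma f\|$, and let $G=(D+K)^{-1/2}$ on $L^2_+$. For $w\in L^2_{r,0}$, the Hilbert-Schmidt norm of $GT_wG$ gives
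\begin{equation}\label{eq:HS}
\|GT_wG\|^2\leq\sum_{n\in\Z}\sum_{k\geq0}\frac{|\widehat w(n)|^2}{(k+K)(k+K+|n|)}\leq\delta(w)^2,
\end{equation}
where $\delta(w)=C_sK^{s-1/2}\|w\|_{-s,K}$. Here we used $k+K+|n|\geq(K+|n|)^{2s}(k+K)^{1-2s}$. In particular, $\delta(w)\leq\frac12$ implies
\begin{equation}\label{eq:form}
\tfrac12(D+K)\leq L_w+K\leq\tfrac32(D+K).
\end{equation}

Let $t_n\to t$, and let $(u_n)$ be a sequence in $L^2_{r,0}$ that converges in $H^{-s}$. Since $L^2_{r,0}$ is dense in $H^{-s}_{r,0}$, it suffices to prove that $\Psi^{t_n}(u_n)$ converges in $H^{-s}$ for all such sequences. Fix $K$ so large that $\delta(u_n)\leq\frac14$ for all $n$.

\medskip
$\bullet$ We first bound the operators $U(\tau,u_n)$ on $H^{-s}_+$. Let $v=\Psi^\tau(u_n)$, and suppose that $\delta(v)\leq\frac12$. By \eqref{eq:form} and Proposition~\ref{prop:conj}, $U(\tau,u_n)^*$ has norm at most $\sqrt3$ for $\|\cdot\|_{1/2,K}$. By duality and interpolation with $L^2_+$,
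\begin{equation}\label{eq:neg}
\|U(\tau,u_n)f\|_{-s,K}\leq\sqrt3\,\|f\|_{-s,K}.
\end{equation}
Taking $f=\Pi u_n$ gives $\delta(v)\leq\frac{\sqrt3}4<\frac12$. The function $\tau\mapsto\delta(\Psi^\tau(u_n))$ is continuous and is at most $\frac14$ at $\tau=0$. It therefore never reaches $\frac12$, and \eqref{eq:neg} holds for all $\tau$ and $n$.

\medskip
$\bullet$ We now pass to the limit. By \eqref{eq:HS}, the operators $GT_{u_n}G$ converge in norm to some $B$ with $\|B\|\leq\frac14$. Hence, in norm,
\[
(L_{u_n}+K)^{-1}=G(1-GT_{u_n}G)^{-1}G\longrightarrow G(1-B)^{-1}G .
\]
These operators have spectrum in $[0,1]$. The limit is self-adjoint and injective, so its range is dense. As in the proof of Lemma~\ref{lem:weak}, $e^{-it_nA_{u_n}}$ converges strongly, and each $e_k(t_n,u_n)$ converges in $L^2$.

Set $U_n=U(t_n,u_n)$. For every $f\in L^2_+$, the sequence $U_nf$ converges weakly in $L^2$, hence strongly in $H^{-s}$. By \eqref{eq:neg},
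\[
\|U_n\Pi u_n-U_nf\|_{-s,K}\leq\sqrt3\,\|\Pi u_n-f\|_{-s,K}.
\]
Choosing $f\in L^2_+$ close to $\lim\Pi u_n$ in $H^{-s}$, we see that $U_n\Pi u_n=\Pi\Psi^{t_n}(u_n)$ is a Cauchy sequence in $H^{-s}$. This proves Theorem~\ref{thm:zero}.\qed

\end{document}
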